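\documentclass[11pt]{amsart}
\usepackage{amssymb,esint}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dvg}{\operatorname{div}}

\begin{document}
\title{An almost Schur inequality with a universal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$, $n\ge4$, be a closed manifold with nonnegative Ricci curvature. We prove that for every $\e>0$
\[
\int_M|\Ric|^2\le\Big(\frac{n^2}{(n-2)^2}+\e\Big)\int_M\Big|\Ric-\frac Rn g\Big|^2+C(n,\e)\diam(M)^{n-4}.
\]
Thus the average scalar curvature can be removed from the De Lellis--Topping inequality, with an arbitrarily small loss in the optimal constant and with no lower bound on the volume. The inequality follows from a local estimate under a lower Ricci bound, which also gives an a priori $L^2$ bound for pinched Ricci tensors on collapsed balls. For $k$-admissible metrics with $k\ge n/2$ and $n\ge5$ we bound the total $\s_1$- and $\s_2$-curvatures by the diameter alone. This answers, up to the value of the constants, higher-dimensional versions of questions of Viaclovsky and of Ge and Wang.
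\end{abstract}
\maketitle

\section{Introduction}

All manifolds in this paper are connected, complete and without boundary. We write $|E|$ for the volume of a set, $\fint$ for an average, and $\overline R=\fint_MR$. De Lellis and Topping proved the following quantitative form of Schur's lemma, which was also found by Andrews \cite[Corollary B.20]{CLN}.

\medskip
\noindent{\bf Theorem A.} \cite{DT} {\it If $(M^n,g)$, $n\ge3$, is closed and $\Ric\ge0$, then
\begin{equation}\label{DT}
\int_M|\Ric|^2\le\frac{n^2}{(n-2)^2}\int_M\Big|\Ric-\frac Rng\Big|^2+\frac1n\overline R^2|M|.
\end{equation}}

Ge and Wang \cite{GW1,GW2} observed that this is an inequality between the total $\s_1$- and $\s_2$-curvatures,
\begin{equation}\label{DT2}
\int_M\s_2\le\frac{n-1}{2n}\,\frac1{|M|}\Big(\int_M\s_1\Big)^2,
\end{equation}
and proved that $R\ge0$ suffices in dimensions three and four. They then asked for upper bounds which contain no curvature at all. The model for such a bound is a theorem of Gursky.

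\medskip
\noindent{\bf Theorem B.} \cite{Gu} {\it If $(M^4,g)$ is closed and $R\ge0$, then $\int_M\s_2\le4\pi^2$.}

\medskip
Section 7 of \cite{GW2} records two problems of this kind in dimension three. One is a question of Viaclovsky: is the normalized total $\s_2$-curvature bounded on admissible metrics? The other, Conjecture 5 there, asks whether a positive lower bound for $\s_2/\s_1$ gives an upper bound for the total scalar curvature, with the sphere as the extremal case. For recent progress in low dimensions see \cite{GWW,KP,WW}.

In dimensions $n\ge5$ the integral $\int\s_2$ is no longer a conformal invariant, and \eqref{DT2} does not give a bound of this kind. On $\mathbb S^2_r\times T^{n-2}$ the diameter stays bounded as $r\to0$, while $\overline R^2|M|$ has order $r^{-2}$. The a priori curvature estimates of Petrunin \cite{Pe} and of Jiang and Naber \cite{JN} do not apply either. The first assumes a lower bound on sectional curvature, and the second a two-sided Ricci bound together with a lower volume bound.

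We show that the last term of \eqref{DT} can nevertheless be replaced by a universal one. Set
\[
\rho_n=\frac{4(n-1)}n .
\]
Then $\s_2$ is a positive multiple of $R^2-\rho_n|\Ric|^2$.

\begin{thm}\label{thm1}
Let $(M^n,g)$, $n\ge4$, be closed with $\Ric\ge0$. For every $\e>0$,
\begin{equation}\label{main}
\int_M|\Ric|^2\le\Big(\frac{n^2}{(n-2)^2}+\e\Big)\int_M\Big|\Ric-\frac Rng\Big|^2+C(n,\e)\diam(M)^{n-4}.
\end{equation}
Equivalently, for every $\rho>\rho_n$,
\begin{equation}\label{main2}
\int_MR^2\le\rho\int_M|\Ric|^2+C(n,\rho)\diam(M)^{n-4}.
\end{equation}
Inequality \eqref{main2} is false for every $\rho<\rho_n$.
\end{thm}

In particular \eqref{main2} holds with $\rho=4$ in every dimension $n\ge4$, whereas the pointwise inequality $R^2\le\rho|\Ric|^2$ requires $\rho=n$. One may regard $\int R^2/\int|\Ric|^2$ as the average rank of the Ricci tensor. The theorem says that if the $L^2$ norm of $\Ric$ blows up at bounded diameter, then this rank is asymptotically less than four, however much the manifold collapses.

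Theorem \ref{thm1} is the case $m=4$ of a local estimate. We write $B_r(p)$ for a geodesic ball.

\begin{thm}\label{thm2}
Let $(M^n,g)$ satisfy $\Ric\ge-(n-1)$. Let $3\le m\le n$ be an integer and put $\rho_{n,m}=\max\{\rho_n,m-1\}$. Let $\phi$ be a Lipschitz function which vanishes outside $B_1(p)$, with $0\le\phi\le1$ and $|\n\phi|\le\Lambda$. Then for every $\e>0$
\begin{equation}\label{local}
\int_M\phi\,\big(R^2-\rho_{n,m}|\Ric|^2\big)\le\e\int_{B_2(p)}|\Ric|^2+C(n,\Lambda,\e)\,|B_1(p)|^{1-4/m}.
\end{equation}
\end{thm}

Each further unit of average rank therefore forces one more dimension of collapse.

\begin{cor}\label{cor1}
Let $(M^n,g)$, $n\ge3$, be closed with $\Ric\ge-(n-1)$ and $\diam(M)\le D$. If $\rho_n<\rho\le n$ and $m=\lceil\rho\rceil$, then
\[
\fint_MR^2\le\rho\fint_M|\Ric|^2+C(n,\rho,D)\,|M|^{-4/m}.
\]
If $\rho$ is not an integer, the exponent $4/m$ cannot be decreased.
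\end{cor}

\begin{cor}\label{cor2}
Let $n\ge4$ and $\rho>\rho_n$. If $\Ric\ge-(n-1)$ on $M$ and $\rho|\Ric|^2\le R^2$ on $B_2(p)$, then
\[
\int_{B_1(p)}|\Ric|^2\le C(n,\rho).
\]
\end{cor}

If $\Ric\ge0$ and the pinching holds everywhere, scaling gives $\int_{B_r}|\Ric|^2\le Cr^{n-4}$, and hence $\int_{B_r}R\le Cr^{n-2}$, for all $r>0$. So for these metrics the first two bounds asked for in Yau's Problem 9 \cite{Ya} hold. The first bound has the right order on $\mathbb S^4\times\R^{n-4}$. Under stronger pinching assumptions, Yin \cite{Yi} recently proved that noncompact manifolds are Ricci-flat.

For the metrics of the $\s_k$-Yamabe problem we can remove the loss $\e$. Let $A$ be the Schouten tensor and $\Gamma_k=\{\s_1>0,\dots,\s_k>0\}$ the G\aa rding cone. By Guan, Viaclovsky and Wang \cite{GVW}, $A\in\overline\Gamma_k$ with $k\ge n/2$ implies $\Ric\ge0$.

\begin{thm}\label{thm3}
Let $(M^n,g)$, $n\ge5$, be closed with $\Ric\ge0$ and $A\in\overline\Gamma_3$. For instance, this holds if $A\in\overline\Gamma_k$ for some $k\ge n/2$. Then
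\begin{equation}\label{adm}
\frac{2n}{n-1}\int_M\s_2\le\frac1{|M|}\Big(\int_M\s_1\Big)^2\le C(n)\diam(M)^{n-4}.
\end{equation}
In particular, if $k\ge n/2$, $A\in\Gamma_k$ and $\s_k/\s_{k-1}\ge1$, then $\int_M\s_1$ and $\int_M\s_2$ are bounded by a constant depending only on $n$.
\end{thm}

These are higher-dimensional counterparts of the two problems from \cite{GW2}. Our results have two limitations. We do not prove \eqref{main} with $\e=0$ for general metrics. Also, the constants come from a compactness argument, so we do not obtain the sharp comparisons with the sphere conjectured in \cite{GW2}.

The proof has two independent ingredients. The first is a localization of the argument of \cite{DT}. We apply it only where curvature concentrates, by truncating with a maximal function in the manner of Acerbi and Fusco \cite{AF}. The second is a volume estimate: if $m$ Ricci eigenvalues exceed $L$ on a fixed fraction of a unit ball, then the ball has volume $O(L^{-m/2})$. Related volume bounds, under pointwise lower bounds for scalar or intermediate curvature, were obtained by different methods by Kong and Zhu \cite{KZ} and by Antonelli \cite{An}. Cucinotta and Mondino \cite{CM} used integral lower bounds for the Ricci eigenvalues to limit the number of splitting directions, and the first step of our induction is an argument of that type. Here positivity is known only on a subset of a single ball, and the exact exponent is needed.

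Section 2 contains the local almost Schur inequality and Section 3 the volume estimate. In Section 4 we show that the scalar curvature of an admissible metric cannot concentrate when its average is large. The main theorems are proved in Section 5, and Section 6 lists some open problems.

\section{A local almost Schur inequality}

For a symmetric $2$-tensor $S$ put
\[
\s_2(S)=\tfrac12\big((\tr S)^2-|S|^2\big),\qquad T(S)=(\tr S)g-S.
\]
The Schouten tensor is $A=\frac1{n-2}\big(\Ric-\frac R{2(n-1)}g\big)$, and $\s_k$ is the $k$-th elementary symmetric function of its eigenvalues. Thus
\[
\s_1=\frac R{2(n-1)},\qquad \Ric=(n-2)A+\s_1g,\qquad
\s_2=\frac{R^2-\rho_n|\Ric|^2}{2(n-2)^2\rho_n}.
\]
We use three identities. If $\tr S=\tr A$, then expanding $\s_2(A-S)$ gives
\begin{equation}\label{alg}
\s_2(A)=\langle T(A),S\rangle-\s_2(S)-\tfrac12|A-S|^2.
\end{equation}
The contracted Bianchi identity and the Bochner formula read
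\begin{equation}\label{BB}
\dvg T(A)=0,\qquad 2\s_2(\n^2f)=\dvg\big(T(\n^2f)\n f\big)+\Ric(\n f,\n f).
\end{equation}

Under $\Ric\ge-(n-1)$ we use Bishop--Gromov comparison freely at bounded scales. We also use the Li--Yau bound \cite{LY} for the heat kernel,
\begin{equation}\label{LY}
p_{2s}(y,y)\le C(n)\,|B_{\sqrt s}(y)|^{-1},\qquad 0<s\le1.
\end{equation}
The heat semigroup is denoted by $P_s$.

\begin{lem}\label{lem1}
Assume $\Ric\ge-(n-1)$. Let $B=B_r(x)$ with $r\le1$, and $2B=B_{2r}(x)$. Let $\psi$ be Lipschitz and vanish outside $B$, with $0\le\psi\le1$ and $|\n\psi|\le\Lambda/r$. Then for every $\delta>0$
\[
\int_M\psi\,\s_2\le\delta\int_{2B}|\Ric|^2+C(n,\Lambda,\delta)\,|B|\Big(\fint_{2B}|\Ric|\Big)^2.
\]
\end{lem}

\begin{proof}
Choose a smooth $\chi$ supported in $2B$ with $0\le\chi\le1$ and $\chi=1$ on $B$. Put $h=\chi\s_1$, and let $f\in L^2(M)$ be the solution of
\[
\Delta f-r^{-2}f=h.
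\]
Write $\|\cdot\|$ for the norm of $L^2(M)$, and set
\[
J=\Big(\int_{2B}|\Ric|^2\Big)^{1/2},\qquad N^2=r^{-4}\|f\|^2+r^{-2}\|\n f\|^2 .
\]
If $d\mu_h$ is the spectral measure of $h$ for $-\Delta$, then
\[
N^2=\int_0^\infty\frac{d\mu_h(\lambda)}{1+r^2\lambda}\le\|h\|^2,\qquad\|\Delta f\|\le\|h\|\le CJ.
\]
The integrated Bochner formula gives $\|\n^2f\|^2\le\|\Delta f\|^2+(n-1)\|\n f\|^2\le CJ^2$.

For $0<\tau\le1$ we have $(1+r^2\lambda)^{-1}\le\tau+e^{2-2\tau r^2\lambda}$. By Minkowski's inequality and \eqref{LY},
\[
\|P_{\tau r^2}h\|\le\int_{2B}|h(y)|\,p_{2\tau r^2}(y,y)^{1/2}\,dy\le C(n,\tau)|B|^{-1/2}\int_{2B}|h|.
\]
Therefore
\begin{equation}\label{N}
N^2\le C(n)\tau J^2+C(n,\tau)\,|B|\Big(\fint_{2B}|\Ric|\Big)^2.
\end{equation}

Now take $S=\n^2f+\varphi g$ with $\varphi=-f/(nr^2)$. On $B$ we have $\tr S=\s_1$, and so \eqref{alg} gives
\[
\s_2\le\langle T(A),\n^2f\rangle-\s_2(\n^2f)+\tbinom n2\varphi^2 .
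\]
Multiply by $\psi$ and integrate by parts using \eqref{BB}:
\begin{align*}
\int\psi\,\s_2\le{}&-\int T(A)(\n f,\n\psi)+\frac12\int T(\n^2f)(\n f,\n\psi)\\
&-\frac12\int\psi\Ric(\n f,\n f)+\binom n2\int\psi\varphi^2 .
\end{align*}
The first two terms are at most $C\Lambda JN$. The last two are at most $CN^2\le CJN$, since $\Ric\ge-(n-1)$ and $r\le1$. Hence
\[
\int\psi\,\s_2\le\frac\delta2J^2+C(n,\Lambda)\delta^{-1}N^2,
\]
and the lemma follows from \eqref{N} with $\tau$ small.
\end{proof}

The last term in Lemma \ref{lem1} involves only the $L^1$ norm of the curvature. This is what makes the lemma useful on the Whitney balls of a maximal function.

\section{Volume estimates}

Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $\Ric$. Fix $1\le m\le n$, and for $L>0$ put $E_L=\{\mu_m\ge L\}$.

\begin{pro}\label{pro1}
Assume $\Ric\ge-(n-1)$. If $|E_L\cap B_1(p)|\ge\e|B_1(p)|$, then
\[
|B_1(p)|\le C(n,\e)L^{-m/2}.
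\]
\end{pro}

Let $0<\eta\le1$. We call $B_r(x)$ {\it $(j,\eta)$-split} if $\Ric\ge-\eta r^{-2}$ on $M$ and there is a harmonic map $b:B_{4r}(x)\to\R^j$ with $|\n b_a|\le2$ and
\[
\fint_{B_{4r}(x)}e_r(b)\le\eta,\qquad
e_r(b):=\sum_{a,c}|\langle\n b_a,\n b_c\rangle-\delta_{ac}|+r^2\sum_a|\n^2b_a|^2.
\]
For $j=0$ only the Ricci bound is required. We need three facts from Cheeger--Colding theory. For (a) and (b) see \cite{CC1} and \cite[Lemma 1.21]{CN}; for (c) see \cite[Sections 1 and 2]{CC2}.

\begin{itemize}
\item[(a)] Suppose that $\Ric_{M_i}\ge-\eta_i$ with $\eta_i\to0$, and that $b^i:B_{\ell_i}(y_i)\to\R^j$ are uniformly Lipschitz harmonic maps with $\ell_i\to\infty$ and $b^i(y_i)=0$. If $\fint_{B_\ell(y_i)}e_1(b^i)\to0$ for each $\ell$, then a subsequence of $(M_i,y_i)$ converges in the pointed Gromov--Hausdorff sense to a product $\R^j\times Y$, and $b^i$ converges to the projection onto $\R^j$.
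\item[(b)] For every $\eta$ there is $\delta=\delta(n,\eta)>0$ with the following property. If $\Ric\ge-\delta r^{-2}$ and $B_{r/\delta}(x)$ is $\delta r$-close to a ball in a product $\R^j\times Y$, then $B_r(x)$ is $(j,\eta)$-split.
\item[(c)] On a Ricci limit space, a renormalized limit measure $\nu$ satisfies Bishop--Gromov comparison, and $\nu$-almost every point is regular. This means that all tangent cones at the point equal one Euclidean space.
\end{itemize}

\begin{lem}\label{lem2}
Let $0\le j\le n-m+1$ and $\e>0$. There are $\eta>0$ and $C$, depending only on $n$ and $\e$, such that every $(j,\eta)$-split ball with $|E_L\cap B_r(x)|\ge\e|B_r(x)|$ satisfies
\[
|B_r(x)|\le C\,r^{n-m}L^{-m/2}.
\]
\end{lem}

\begin{proof}
The statement is scale invariant, so we take $r=1$ and write $B=B_1(x)$, $E=E_L$ and $e=e_1(b)$. We use downward induction on $j$.

\smallskip
{\it Step 1. The case $j=n-m+1$.} By \cite{CC1} there is a cut-off function equal to $1$ on $B$ and supported in $B_2(x)$, whose Laplacian is bounded by $C(n)$. Integrating the Bochner formula for $b_a$ against it gives
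\[
\fint_B\sum_a(\Ric+\eta g)(\n b_a,\n b_a)\le C(n),
\]
and the integrand is nonnegative. If $\eta$ is small, then $e\le1/2$ on a subset of $E\cap B$ of volume at least $\e|B|/2$. At a point of this subset the Gram matrix of the $\n b_a$ is at least $\frac12I$. These vectors span a space of dimension $n-m+1$, so the min-max principle gives
\[
L\le\mu_m\le2\sum_a(\Ric+\eta g)(\n b_a,\n b_a).
\]
Hence $L\le C(n)/\e$. Since $|B|\le C(n)$, the assertion follows.

\smallskip
Now let $j\le n-m$ and suppose that the lemma holds for $j+1$.

\smallskip
{\it Step 2. Good points.} Let $G$ be the set of $y\in E\cap B$ such that for all $0<s\le1$
\begin{equation}\label{good}
|E\cap B_s(y)|\ge\e_1|B_s(y)|,\qquad\fint_{B_s(y)}e\le\sqrt\eta .
\end{equation}
To each point of $E\cap B$ where the first inequality fails for some $s$, attach the ball $B_{s/5}(y)$. The Vitali covering lemma, applied to these balls, shows that such points have total volume at most $C(n)\e_1|B|$. By the weak maximal inequality, the second inequality fails on a set of volume at most $C(n)\sqrt\eta\,|B|$. We fix $\e_1=c(n)\e$ so that, for all small $\eta$,
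\[
|G|\ge\e|B|/2 .
\]
For $y\in G$ define
\[
s(y)=\sup\big\{d(y,z):\ z\in B_\eta(y),\ |b(z)-b(y)|\le\tfrac12d(y,z)\big\}.
\]
Since $j<n$, the differential of $b$ at $y$ has a kernel. Thus $0<s(y)\le\eta$.

\smallskip
{\it Step 3. A new splitting direction appears at the scale $s(y)$.} Let $\eta'$ be the constant given by the induction hypothesis for $j+1$ and $\e_1/4$. We claim that there are $\eta_0,\tau>0$, depending only on $n$ and $\e$, with the following property. If $\eta\le\eta_0$, $y\in G$ and $s=s(y)$, then there is a $(j+1,\eta')$-split ball $B_t(y')$ with
\begin{equation}\label{next}
y'\in B_{2s}(y),\qquad\tau s\le t\le s,\qquad|E\cap B_t(y')|\ge\tfrac14\e_1|B_t(y')|.
\end{equation}

Suppose not, and take counterexamples $(M_i,y_i)$ with $\eta_i\to0$ and $\tau_i\to0$. Divide distances by $s(y_i)\le\eta_i$, and replace $b$ by $(b-b(y_i))/s(y_i)$. By \eqref{good} and (a), a subsequence converges to $(\R^j\times Y,y_\infty)$. By the definition of $s(y_i)$, the limit contains a point $z$ with $d(y_\infty,z)\ge1/2$ whose projection to $\R^j$ has length at most $d(y_\infty,z)/2$. So the length space $Y$ is not a point. Consequently the tangent cone at each regular point is $\R^d$ with $d\ge j+1$.

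Normalize the volume measures by $|B_1(y_i)|$. Along a further subsequence they converge to $\nu$, and their restrictions to the sets $E$ converge to $\theta\nu$, where $0\le\theta\le1$. Metric spheres are $\nu$-null by Bishop--Gromov comparison, so \eqref{good} gives
\[
\fint_{B_1(y_\infty)}\theta\,d\nu\ge\e_1 .
\]
By (c) and Lebesgue differentiation for the doubling measure $\nu$, there is a regular point $y'\in B_1(y_\infty)$ which is a Lebesgue point of $\theta$ with $\theta(y')\ge\e_1/2$. Choose $y_i'\to y'$ and fix a sufficiently small $t>0$. For large $i$, the set $E$ fills at least the fraction $\e_1/4$ of $B_t(y_i')$, and this ball is $(j+1,\eta')$-split by (b). Since $\tau_i<t$ for large $i$, this is a contradiction. The claim is proved.

We now fix $\eta\le\eta_0$. The induction hypothesis applied to the ball in \eqref{next}, together with volume comparison, gives
\begin{equation}\label{small}
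|B_{s(y)}(y)|\le C\,s(y)^{n-m}L^{-m/2}\qquad\text{for all }y\in G.
\end{equation}

\smallskip
{\it Step 4. Packing.} Choose points $y_i\in G$, with $s_i=s(y_i)$, such that the balls $B_{s_i}(y_i)$ are disjoint and the balls $B_{5s_i}(y_i)$ cover $G$. If $i\ne l$, then $d(y_i,y_l)\ge s_i+s_l>s_i$. If in addition $d(y_i,y_l)<\eta$, the definition of $s_i$ gives
\[
|b(y_i)-b(y_l)|>\tfrac12d(y_i,y_l)\ge\tfrac12(s_i+s_l).
\]
Consider the points $y_i$ which lie in one ball of radius $\eta/2$. For $j=0$ there is at most one of them. For $j\ge1$, the Euclidean balls with centers $b(y_i)$ and radii $s_i/2$ are disjoint and lie in a ball of radius $C(n)\eta$. Since $B$ is covered by $C(n,\eta)$ balls of radius $\eta/2$, we obtain $\sum_is_i^j\le C(n,\eta)$. Finally, \eqref{small} and $j\le n-m$ give
\[
\frac\e2|B|\le|G|\le C\sum_i|B_{s_i}(y_i)|\le CL^{-m/2}\sum_is_i^{n-m}\le CL^{-m/2}.\qedhere
\]
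\end{proof}

\begin{proof}[Proof of Proposition \ref{pro1}]
For any $r\le1$, the ball $B_1(p)$ can be covered by balls of radius $r$ which lie in $B_2(p)$ and have overlap at most $C(n)$. The set $E_L$ fills at least a fraction $c(n)\e$ of one of them. Let $\eta$ be given by Lemma \ref{lem2} for $j=0$ and $c(n)\e$, and take $(n-1)r^2=\eta$. That ball is then $(0,\eta)$-split, so its volume is at most $CL^{-m/2}$. Volume comparison gives the same bound for $B_1(p)$, with a larger constant.
\end{proof}

\section{Non-concentration for admissible metrics}

A tensor of rank one lies on the boundary of every cone $\Gamma_k$, $k\ge2$. So admissibility does not give the strict pinching of Corollary \ref{cor2}, and the scalar curvature can concentrate along hypersurfaces. We show that this cannot account for a large average. The proof uses the Ricci term which is discarded in the proof of Theorem A.

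\begin{pro}\label{pro2}
There are $a_0,c>0$, depending only on $n$, with the following property. Let $M$ be closed with $\diam(M)=1$, $\Ric\ge0$ and $A\in\overline\Gamma_3$. If $a:=\fint_M\s_1\ge a_0$, then
\[
|\{\s_1\ge ca\}|\ge c|M|.
\]
\end{pro}

\begin{proof}
All averages are over $M$, and $C=C(n)$. Put $\hat A=A/a$ and $W=\tr\hat A$. Then $\fint W=1$, and $|\hat A|\le W$ because $\s_2\ge0$. Solve $\Delta f=W-1$, and set $D=\hat A-\n^2f-g/n$. Integrating \eqref{alg} with $S=\n^2f+g/n$ and using \eqref{BB}, we get
\begin{equation}\label{id}
\fint\s_2(\hat A)+\frac12\fint|D|^2+\frac12\fint\Ric(\n f,\n f)=\frac{n-1}{2n}.
\end{equation}
All three terms on the left are nonnegative. In particular,
\begin{equation}\label{hess}
\fint|\n^2f|\le\fint(W+|D|+1)\le3 .
\end{equation}

Suppose that $S\in\overline\Gamma_3$ has $\tr S=1$ and $\s_2(S)=0$. Then $|S|=1$ and $0\le3\s_3(S)=\tr S^3-1$, so $S$ is a projection of rank one. By compactness there is $\gamma=\gamma(n)>0$ such that
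\[
\Ric\ge\tfrac12aWg\quad\text{on}\quad F:=\{\s_2(\hat A)\le\gamma W^2\}.
\]
Write $W_1=W1_F$ and $W_2=W-W_1$. By \eqref{id},
\begin{equation}\label{W12}
\fint W_2^2\le C,\qquad\fint W_1|\n f|^2\le\frac2a .
\end{equation}

Let $h$ be a first nonconstant eigenfunction, with $\Delta h=-\lambda h$ and $\fint|\n h|^2=1$. By Cheng's estimate \cite{Ch}, $\lambda\le C$. Put $\psi=|\n h|^2$. The Bochner formula gives $\Delta\psi\ge-2\lambda\psi$, so that $\psi\le e^{2\lambda}P_1\psi\le C$ by \eqref{LY}. It also gives $\fint(|\n^2h|^2+\Ric(\n h,\n h))=\lambda$. Hence
\begin{equation}\label{psi}
0\le\psi\le C,\qquad\fint\psi=1,\qquad\fint|\n\psi|\le C,\qquad\fint W_1\psi\le\frac Ca .
\end{equation}

Let $N$ be a large integer. By \eqref{hess} there is $t=2^{-l}$, with $N<l\le2N$, such that
\[
\fint|\n^2f|\,1_{\{t<|\n f|<2t\}}\le\frac3N .
\]
Define $\chi=\min\{1,(2-|\n f|/t)_+\}$. For $\zeta=1$ and for $\zeta=\psi$, integration by parts gives
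\begin{equation}\label{test}
\Big|\fint\zeta\chi\,(W-1)\Big|=\Big|\fint\langle\n(\zeta\chi),\n f\rangle\Big|\le Ct+\frac CN\le\frac CN .
\end{equation}
Put $\beta=\fint W_2$. Since $1-\chi$ vanishes where $|\n f|\le t$, we get from \eqref{test} with $\zeta=1$ and from \eqref{W12} that
\[
\fint(1-\chi)\le\fint(1-\chi)W+\frac CN\le\beta+\frac{2\cdot16^N}a+\frac CN .
\]
From \eqref{test} with $\zeta=\psi$ and from \eqref{psi},
\[
\fint\psi\chi\le\fint\psi W+\frac CN\le C\beta+\frac Ca+\frac CN .
\]
Together these yield
\[
1=\fint\psi\le\fint\psi\chi+C\fint(1-\chi)\le C\Big(\beta+\frac{16^N}a+\frac1N\Big).
\]
Choosing first $N$ and then $a_0$ large, we conclude that $\beta\ge\beta_0(n)>0$. The Cauchy--Schwarz inequality and \eqref{W12} now give
\[
\frac{\beta_0}2\le\fint W_2\,1_{\{W_2\ge\beta_0/2\}}\le C\Big(\frac{|\{W\ge\beta_0/2\}|}{|M|}\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}

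\begin{proof}[Proof of Theorem \ref{thm2}]
Write $B_r=B_r(p)$, $w=|\Ric|$ and $Q=R^2-\rho_{n,m}w^2$. Put $I^2=\fint_{B_2}w^2$. We may assume $I>0$. The parameters $\delta$, $N$ and $\e_0$ below will be chosen in this order. The constant $C$ depends only on $n$ and $\Lambda$, and $C_\delta$ may also depend on $\delta$.

\smallskip
{\it Step 1. The choice of a level.} Let
\[
w^*(x)=\sup_{0<r\le1}\fint_{B_r(x)}w1_{B_2}.
\]
This function is lower semicontinuous, and $w\le w^*$ on $B_1$. By the maximal theorem,
\[
\sum_{l\ge0}4^lI^2\,|B_2\cap\{w^*>2^lI\}|\le\frac43\int_{B_2}(w^*)^2\le CI^2|B_2|.
\]
Hence there is a level $K\in[I,2^NI]$ such that the open set $\Omega=\{w^*>K\}$ satisfies
\begin{equation}\label{level}
K^2|\Omega\cap B_2|\le\frac CN\,I^2|B_2| .
\end{equation}

\smallskip
{\it Step 2. The integral over $\Omega$.} For $x\in\Omega$ put $r(x)=\frac1{10}\min\{\frac12,d(x,M\setminus\Omega)\}$. Take a maximal disjoint family of balls $B_{r_i/10}(x_i)$, where $r_i=r(x_i)$, and put $U_i=B_{r_i}(x_i)$. This is a Whitney covering: the balls $\frac12U_i$ cover $\Omega$, while the balls $2U_i$ lie in $\Omega$ and have overlap at most $C$. There is a partition of unity $\{\psi_i\}$ on $\Omega$ with $\psi_i$ supported in $U_i$ and $|\n\psi_i|\le C/r_i$.

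We keep only the balls $U_i$ which meet $B_1$. For these, $2U_i\subset B_2$ and
\begin{equation}\label{whit}
\fint_{2U_i}w\le CK .
\end{equation}
Indeed, if $r_i=1/20$, then the left side is at most $CI$. Otherwise $2U_i\subset B_{12r_i}(y)$ for some $y\notin\Omega$, and $w^*(y)\le K$.

Since $\rho_{n,m}\ge\rho_n$, we have $Q\le2(n-2)^2\rho_n\,\s_2$. Apply Lemma \ref{lem1} to each $\phi\psi_i$ and sum over $i$. By \eqref{whit} and \eqref{level},
\begin{equation}\label{in}
\int_\Omega\phi\,Q\le C\delta\int_{B_2}w^2+C_\delta K^2|\Omega\cap B_2|\le\Big(C\delta+\frac{C_\delta}N\Big)I^2|B_2| .
\end{equation}

\smallskip
{\it Step 3. The integral outside $\Omega$.} By Proposition \ref{pro1} we can take
\[
L=C(n,\e_0)|B_1|^{-2/m}\ge n-1
\]
such that $|E_L\cap B_1|\le\e_0|B_1|$. On $B_1\setminus\Omega$ we have $Q\le nw^2\le nK^2$. Therefore
\begin{equation}\label{out1}
\int_{E_L\setminus\Omega}\phi\,Q\le n4^N\e_0\,I^2|B_2| .
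\end{equation}
Outside $E_L$ we have $|\mu_l|\le L$ for all $l\ge m$, so that $|R|\le\sqrt{m-1}\,w+nL$. Since $\rho_{n,m}\ge m-1$, it follows that $Q\le\delta w^2+C_\delta L^2$ there. Thus
\begin{equation}\label{out2}
\int_{M\setminus(E_L\cup\Omega)}\phi\,Q\le\delta I^2|B_2|+C_\delta L^2|B_1| .
\end{equation}

Add \eqref{in}, \eqref{out1} and \eqref{out2}. Choose $\delta$ small, then $N$ large, and then $\e_0$ small, so that the total coefficient of $I^2|B_2|=\int_{B_2}w^2$ is at most $\e$. This proves \eqref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We have $3\le m\le n$ and $\rho>\rho_{n,m}$. Choose a maximal $\frac12$-separated set $\{p_i\}$, and a partition of unity subordinate to the balls $B_1(p_i)$ with gradients at most $C(n)$. The balls $B_2(p_i)$ have overlap at most $C(n)$. There are at most $C(n,D)$ of them, and $c(n,D)|M|\le|B_1(p_i)|\le|M|$. Summing \eqref{local} over $i$, with $C(n)\e\le\rho-\rho_{n,m}$, gives the inequality.

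For the last statement take $\mathbb S^m_r\times T^{n-m}$ with a fixed flat torus and $r\to0$. Here $R^2=m|\Ric|^2$ is a constant multiple of $r^{-4}$, and hence of $|M|^{-4/m}$. If $\rho$ is not an integer, then $\rho<m$, so the exponent cannot be decreased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Rescale so that $\diam(M)=1$. For $n\ge4$ we have $3\le\rho_n<4$. So Corollary \ref{cor1}, with $m=4$, gives \eqref{main2} for $\rho_n<\rho\le4$, and hence for all $\rho>\rho_n$. Since $|\Ric|^2=|\Ric-\frac Rng|^2+\frac1nR^2$ and
\[
\frac n{n-\rho_n}=\frac{n^2}{(n-2)^2},
\]
inequalities \eqref{main} and \eqref{main2} are equivalent.

To see that $\rho_n$ cannot be lowered, consider $dt^2+h(t)^2g_{\mathbb S^{n-1}}$ on $\mathbb S^n$. Here $h$ is a concave smoothing of $\min\{\sin t,\sin(\frac{2\pi}3-t)\}$, $0\le t\le\frac{2\pi}3$, which changes this function only for $|t-\frac\pi3|\le\tau$. These metrics have $\Ric\ge0$ and bounded diameter. With $\kappa=-h''/h$, the Ricci eigenvalues are $((n-1)\kappa,\kappa,\dots,\kappa)+O(1)$. Hence
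\[
R^2-\rho|\Ric|^2=n(n-1)(\rho_n-\rho)\kappa^2+O(1+\kappa).
\]
As $\tau\to0$, the integral $\int_M\kappa$ stays bounded while $\int_M\kappa^2\ge c/\tau$. So \eqref{main2} fails for $\rho<\rho_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Apply Theorem \ref{thm2} with $m=4$ after rescaling, taking $\phi=1$ on the ball of half the radius. For $s\le1$ and $B_s(y)\subset B_2(p)$, the pinching assumption gives
\begin{equation}\label{abs}
(\rho-\rho_n)\int_{B_{s/2}(y)}|\Ric|^2\le\e\int_{B_{2s}(y)}|\Ric|^2+C(n,\e)s^{n-4}.
\end{equation}
Let $\Theta$ be the supremum of $r^{4-n}\int_{B_r(x)}|\Ric|^2$ over all balls with $d(x,p)+4r\le2$. It is finite because $g$ is smooth. Cover such a ball by $C(n)$ balls $B_{r/8}(y)$ with $y\in B_r(x)$, and use \eqref{abs} with $s=r/4$. The balls $B_{r/2}(y)$ are among those in the definition of $\Theta$. Therefore
\[
(\rho-\rho_n)\Theta\le C(n)\e\,\Theta+C(n,\e).
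\]
For small $\e$ this gives $\Theta\le C(n,\rho)$. Now cover $B_1(p)$ by balls of radius $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The first inequality in \eqref{adm} is \eqref{DT2}. For the second, rescale so that $\diam(M)=1$ and put $a=\fint_M\s_1$. We must show that $a^2|M|\le C(n)$. If $a\le a_0$, this follows from Bishop's inequality, so assume $a\ge a_0$.

Since $\Ric\ge0$ and $\s_2\ge0$,
\[
R\le\sqrt3\,|\Ric|+n\mu_4\le\sqrt{3/\rho_n}\,R+n\mu_4 .
\]
As $\rho_n>3$ for $n\ge5$, we get $\mu_4\ge c(n)\s_1$. By Proposition \ref{pro2}, $\mu_4\ge ca$ on a set of volume at least $c|M|$. Proposition \ref{pro1} with $m=4$ then gives $|M|\le Ca^{-2}$.

For the last assertion, let $A\in\Gamma_k$ with $k\ge n/2$. The polynomial $t\mapsto\s_k(A-tg)$ has positive real roots $t_1\le\dots\le t_k$, and $A-t_1g\in\overline\Gamma_k$. Its logarithmic derivative at $0$ gives
\[
\frac1{t_1}\le\sum_i\frac1{t_i}=(n-k+1)\frac{\s_{k-1}}{\s_k}\le n .
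\]
The algebraic inequality of \cite{GVW} states that $(n-2)S+(\tr S)g\ge0$ for $S\in\overline\Gamma_k$. Applied to $S=A-t_1g$, it gives $\Ric\ge2(n-1)t_1\ge2(n-1)/n$. The theorems of Myers and Bishop now bound the diameter and the volume, and \eqref{adm} bounds $\int_M\s_1$ and $\int_M\s_2$.
\end{proof}

\section{Problems and conjectures}

We expect the loss $\e$ in Theorem \ref{thm1} to be unnecessary.

\medskip
\noindent{\it Conjecture 1. If $(M^n,g)$, $n\ge5$, is closed and $\Ric\ge0$, then
\[
\int_M\s_2\le C(n)\diam(M)^{n-4}.
\]}

The choice of the level in \eqref{level} uses the $L^2$ norm of the curvature, and the examples in the proof of Theorem \ref{thm1} show that this norm is not controlled when $\rho=\rho_n$. A first step would be to enlarge the cone in Theorem \ref{thm3}.

\medskip
\noindent{\it Problem 1. Does Theorem \ref{thm3} hold with $\overline\Gamma_2$ in place of $\overline\Gamma_3$?}

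\medskip
The only place where we used $\s_3\ge0$ is the proof of Proposition \ref{pro2}, to show that tensors with $\s_2=0$ have rank one.

Finally, Theorem B and the conjectures of \cite{GW2} suggest a sharp statement.

\medskip
\noindent{\it Problem 2. If $n\ge5$ and $\Ric\ge n-1$, is $\int_M\s_2$ at most its value on the unit sphere?}

\end{document}
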